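\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\E}{{\mathbb E}}
\newcommand{\snormo}[1]{{\mathopen\|#1\mathclose\|}}
\newcommand{\measure}{\text{measure}}

\begin{document}
\title[A short proof of Montgomery-Smith's formula]
{A Short Proof of Montgomery-Smith's Formula for Symmetric Norms of
Independent Random Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Independent random variables, order statistics, disjoint sum,
rearrangement invariant space}
\subjclass{60G50, 46B45, 46E30}

\begin{abstract}
\noindent
Montgomery-Smith computed $\snormo{\snormo{(X_i)}_N}_M$ up to constants, for
independent random variables $X_i$, a symmetric sequence space $N$, and a
rearrangement invariant space $M$ containing some $L_q$ with $q<\infty$.
We give a short, self-contained proof of his formula.  The main step is to
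remove the $\lceil q\rceil$ largest terms, after which a union bound controls
the remainder in $L_q$.  No inequality of Rosenthal, Johnson--Schechtman or
Hoffmann-J{\o}rgensen type is needed.  The constants are explicit, and their
growth in $q$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{ms}, Montgomery-Smith showed that the size of a symmetric norm of
independent random variables $X_1,\dots,X_n$ can be read off from a single
function, the non-increasing rearrangement of their disjoint sum.  This is a
non-increasing function $Y\colon[0,n]\to[0,\infty]$ satisfying
\[
   \measure\{Y>s\}=\sum_{i=1}^n\Pr(|X_i|>s)\qquad(s\ge0).
\]
Let $N$ be a symmetric sequence space and $M$ a rearrangement invariant space
on $[0,1]$.  Both are normed, with
$\snormo{(1,0,\dots,0)}_N=\snormo 1_M=1$, and we put $\snormo f_M=\infty$ for
$f\notin M$.  Throughout the paper,
\[
   a=\snormo{Y|_{[0,1]}}_M,\qquad b=\snormo{(Y(i))_{i=1}^n}_N .
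\]
His theorem \cite[Theorem 1]{ms} says that if $L_q$ embeds into $M$ for some
finite $q$, then $\snormo{\snormo{(X_i)}_N}_M$ is equivalent to $a+b$, with
constants depending only on $q$ and the norm of the embedding.  It extends
results of Rosenthal \cite{rosenthal}, of Johnson and Schechtman \cite{js}, and
of Gordon, Litvak, Sch\"utt and Werner \cite{glsw}.

The earlier proofs of the upper bound that we know all call on a substantial
inequality for sums of independent random variables.  In \cite{ms}, one
quantile of $\snormo{(X_i)}_N$ is estimated, and two theorems of Hitczenko and
Montgomery-Smith \cite{hms}, which rest on the Hoffmann-J{\o}rgensen
inequality, lead from that quantile to $L_1$ and then to $M$.  Junge
\cite{junge} treats $M=L_q$ by combining Rosenthal's inequality with an
estimate for doubly stochastic matrices.  Both authors obtain the lower bound
by duality, Abel summation and a random selection of coordinates.  Later work
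of Astashkin and Sukochev \cite{as}, Astashkin and Tikhomirov \cite{at}, and
Jiao, Sukochev, Xie and Zanin \cite{jsxz} reaches more general spaces, which we
do not consider.  The proof in \cite{jsxz} truncates at the level $Y(1)$.  It
applies a Johnson--Schechtman inequality to the large parts and Junge's estimate
to the small parts, and takes the lower bound by $b$ from \cite{at}.

We will prove the whole of Montgomery-Smith's theorem without these tools, in
the following form.

\begin{thm}
\label{t main}
Let $1\le q<\infty$, and suppose that $\snormo f_M\le K\snormo f_q$ for all
$f\in L_q$.  Then for all independent random variables $X_1,\dots,X_n$,
\[
   \tfrac14(a+b)\le\snormo{\snormo{(X_i)}_N}_M\le(\lceil q\rceil+11K)(a+b).
\]
\end{thm}

We view the $|X_i|$ as the values of $Y$ at $n$ independent random points.
Each interval $(j-1,j]$ receives a point with probability at least $1/2$, and
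so the lower bound by $b$ is just Jensen's inequality.  For the upper bound we
split the terms by rank.  The $\lceil q\rceil$ largest cost at most $a$ each.
The norm of all the others is so integrable that it can be estimated in $L_q$.

Several ingredients are borrowed, although we prove all of them.  The random
points are a continuous form of the doubly stochastic matrices of \cite{junge},
and the use of a variable dilation factor is also found there.
Lemma~\ref{l dilate} is a variant of \cite[Lemma 4]{ms}, and
inequality~(\ref{e max}) is well known; see \cite[Proposition 2.1]{hms}.  The
union bound in (\ref{e tail}) appears in \cite{ms} with $r=100$ and no terms
removed.  There it is taken from Marcus and Zinn \cite{mz}, and the result is
credited to van Zuijlen and to Marcus and Pisier.  That discarding extreme terms
improves integrability is familiar from the theory of trimmed sums, as in
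\cite{mori}.  What we add is the observation that, after trimming, this union
bound gives the entire upper estimate, together with the use of the standard
occupancy estimate for the lower one.

In the final section we show that the term $\lceil q\rceil$ cannot be
essentially reduced.

\section{Proof of Main Theorem}

We may assume that $X_i\ge0$.  We write $(x_k^*)$ and $f^\#$ for the
non-increasing rearrangements of a sequence and of a function, and $|A|$ for the
Lebesgue measure of a set.  The norms of $M$ and $N$ are monotone, and
$x_1^*\le\snormo x_N\le\sum_i|x_i|$.  We also use two standard consequences of
the triangle inequality in $M$.
\begin{enumerate}
\item[(i)] $\snormo f_1\le\snormo f_M$.
\item[(ii)] If $\Pr(|f|>s)\le2\Pr(|g|>s)$ for all $s$, then
$\snormo f_M\le2\snormo g_M$.
\end{enumerate}
(For (i), average the $l$ cyclic shifts of the step function equal to
$f^\#(j/l)$ on $((j-1)/l,j/l]$, and let $l\to\infty$.  For (ii), note that $|f|$
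is distributed as the sum of two disjoint copies of $f^\#(2\,\cdot)$, and that
$f^\#(2\,\cdot)\le g^\#$.)

\begin{lemma}
\label{l points}
There are independent random points $T_1,\dots,T_n$ of $(0,n]$ such that
$Y(T_i)$ has the law of $X_i$, and such that the number $\nu(A)$ of indices $i$
with $T_i\in A$ satisfies
\[
   \Pr(\nu(A)\ge1)\ge\tfrac12\min\{|A|,1\},
   \qquad
   \Pr(\nu(A)\ge k)\le\frac{|A|^k}{k!}
\]
for every Borel set $A\subset(0,n]$ and every integer $k\ge1$.
\end{lemma}

\begin{proof}
Let $\mu_i$ be the law of $X_i$.  By definition, $Y$ carries Lebesgue measure on
$(0,n]$ to $\mu=\sum_i\mu_i$.  Put $h_i=d\mu_i/d\mu$, and choose the $T_i$
independently with densities $h_i\circ Y$.  Then $Y(T_i)$ has law
$h_i\,d\mu=d\mu_i$.  The densities add up to $1$ almost everywhere, so the
numbers $p_i=\Pr(T_i\in A)$ add up to $|A|$.  Hence
\[
   \Pr(\nu(A)\ge1)=1-\prod_i(1-p_i)\ge1-e^{-|A|}\ge\tfrac12\min\{|A|,1\},
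\]
and
\[
   \Pr(\nu(A)\ge k)\le\sum_{i_1<\dots<i_k}p_{i_1}\cdots p_{i_k}
   \le\frac{|A|^k}{k!}.\qedhere
\]
\end{proof}

\begin{lemma}
\label{l dilate}
If $r$ is a positive integer, then $\snormo{(Y(k/r))_{k=1}^n}_N\le r(a+b)$.
\end{lemma}

\begin{proof}
The entries with $k\le r$ have sum at most $r\int_0^1Y(t)\,dt$, which is at most
$ra$ by (i).  Write each remaining index as $k=jr+l$, with $j\ge1$ and
$1\le l\le r$.  Then $Y(k/r)\le Y(j)$, so each of the $r$ values of $l$
contributes a vector of norm at most $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t main}]
Only the joint law of the $X_i$ matters, so we take $X_i=Y(T_i)$ as in
Lemma~\ref{l points}.  Let $A=\{t\in(0,n]:Y(t)>s\}$.  Then $X_1^*>s$ exactly
when $\nu(A)\ge1$, and $\min\{|A|,1\}=\measure\{Y|_{[0,1]}>s\}$.  So
Lemma~\ref{l points} with $k=1$, together with (ii), gives
\begin{equation}
\label{e max}
   a/2\le\snormo{X_1^*}_M\le a .
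\end{equation}

We begin with the lower bound.  Let $I_j$ be the indicator of the event that
$(j-1,j]$ contains one of the points, so that $\E I_j\ge1/2$.  If
$T_i\in(j-1,j]$ then $X_i\ge Y(j)$, and different intervals give different
indices $i$.  Thus $\snormo{(X_i)}_N\ge\snormo{(I_jY(j))}_N$.  By (i) and
Jensen's inequality,
\[
   \snormo{\snormo{(X_i)}_N}_M
   \ge\E\snormo{(I_jY(j))}_N
   \ge\snormo{(Y(j)\,\E I_j)}_N
   \ge b/2 .
\]
The left side is also at least $a/2$ by (\ref{e max}), and hence it is at least
$(a+b)/4$.

We turn to the upper bound.  Put $D=a+b$.  If $D=0$ then all the $X_i$ vanish by
(\ref{e max}), so we may assume that $0<D<\infty$.  Let $m=\lceil q\rceil$, and
let
\[
   R=\snormo{(0,\dots,0,X_{m+1}^*,\dots,X_n^*)}_N ,
\]
with $R=0$ if $m\ge n$.  Since $\snormo{(X_i)}_N\le mX_1^*+R$, it follows from
(\ref{e max}) and the hypothesis on $M$ that
\begin{equation}
\label{e split}
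   \snormo{\snormo{(X_i)}_N}_M\le ma+K\snormo R_q .
\end{equation}

Given $t\ge1$, let $r=\lfloor7t\rfloor$, so that $r\ge6t\ge2et$.  Suppose that
$R>7tD$.  By Lemma~\ref{l dilate}, there must be some $k$ with $m<k\le n$ and
$X_k^*>Y(k/r)$.  As $Y$ is non-increasing, at least $k$ of the points then lie in
$(0,k/r)$.  Using Lemma~\ref{l points} and $k^k/k!\le e^k$, we obtain
\begin{equation}
\label{e tail}
   \Pr(R>7tD)
   \le\sum_{k>m}\frac{(k/r)^k}{k!}
   \le\sum_{k>m}(2t)^{-k}
   \le2^{-m}t^{-m-1}.
\end{equation}
Therefore
\[
   \E\Bigl(\frac R{7D}\Bigr)^m
   \le1+\int_1^\infty mt^{m-1}\,2^{-m}t^{-m-1}\,dt
   =1+m2^{-m}\le\frac32 .
\]
So $\snormo R_q\le\snormo R_m\le11D$, and (\ref{e split}) completes the proof.
\end{proof}

\section{Application to the Best Constant}

For $M=L_q$, the best constant in the upper bound has order $q/(1+\log q)$, by
\cite{junge}.  One might therefore suspect that something is lost when the
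$\lceil q\rceil$ largest terms are all replaced by the maximum.  For general $M$
almost nothing is lost.

\begin{cor}
Let $C(q)$ be the least constant such that
\[
   \snormo{\snormo{(X_i)}_N}_M\le C(q)(a+b)
\]
for all finite independent sequences $(X_i)$, all $N$, and all $M$ satisfying
$\snormo\cdot_M\le\snormo\cdot_q$.  Then
$\lceil q\rceil-1\le C(q)\le\lceil q\rceil+11$.
\end{cor}

\begin{proof}
The second inequality is Theorem~\ref{t main} with $K=1$.  For the first, we may
assume that $q>1$.  Let $n=\lceil q\rceil-1$.  Since $n<q$, we can choose
$0<u<1$ so small that $(u/n)^n\ge u^q$.  Take $N=\ell_1$ and
\[
   \snormo f_M
   =\max\Bigl\{\snormo f_1,\ u^{1-q}\int_0^{u^q}f^\#(t)\,dt\Bigr\}.
\]
Then $\snormo1_M=1$, and $\snormo f_M\le\snormo f_q$ by H\"older's inequality.
Let $X_1,\dots,X_n$ be the indicators of independent events of probability $u/n$.
We may take $Y$ to be the indicator of $[0,u)$, so that $a=u$ and $b=0$.  On the
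other hand, $\sum_iX_i=n$ with probability at least $u^q$, and so
$\snormo{\sum_iX_i}_M\ge nu$.
\end{proof}

\end{document}
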